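# The noncommutative residue on Heisenberg manifolds by point splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ponge's theorem on the noncommutative residue for the Heisenberg calculus: its construction, its relation to the analytic continuation of the trace, the trace property, and uniqueness. The main idea is to restrict Schwartz kernels to a curve that reaches the diagonal transversally to the hyperplane bundle. Invariance is then immediate, and the trace property follows from Taylor's formula in one variable. Uniqueness follows from the Poincaré lemma. From the calculus we use only closure properties that are needed to state the theorem.

## 1. The theorem

### Setting

Let $M$ be a manifold of dimension $n=d+1$ with a hyperplane bundle $H\subset TM$, and let $E$ be a complex vector bundle over $M$. No condition is placed on $H$. We assume $d\ge1$, as is implicit in [P1]; uniqueness fails on the circle.

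On $\mathbb R^n$ write $\eta=(\eta_0,\eta')$ and put
$$t\cdot\eta=(t^2\eta_0,t\eta'),\qquad \|\eta\|=(\eta_0^2+\eta_1^4+\dots+\eta_d^4)^{1/4},\qquad Q=d+2.$$
The weights are $w_0=2$ and $w_1=\dots=w_d=1$. Put $[\beta]=\sum w_k\beta_k$ and $Z=\sum w_k\eta_k\partial_{\eta_k}$.

A *chart* consists of coordinates, a trivialization of $E$, and a frame $X_j=\sum_k\sigma_{jk}(x)\partial_k$ such that $X_1,\dots,X_d$ span $H$. For $m\in\mathbb C$, the class $S^m$ consists of the smooth matrix-valued functions $p(x,\eta)$ satisfying
$$\Big|\partial_x^\alpha\partial_\eta^\beta\Big(p-\sum_{j<N}p_{m-j}\Big)\Big|\le C_{\alpha\beta N}\|\eta\|^{\operatorname{Re}m-N-[\beta]}\qquad(\|\eta\|\ge1),$$
locally uniformly in $x$. Here $p_l$ is smooth for $\eta\neq0$ and $p_l(x,t\cdot\eta)=t^lp_l(x,\eta)$ for $t>0$.

The operator $\operatorname{Op}(p)$ with ordinary symbol $p(x,\sigma(x)\xi)$ has kernel
$$J(x)\,\check p(x,v),\qquad\text{where}\quad x-y=\sum_j v_jX_j(x),\quad J=|\det\sigma|^{-1},\tag{1}$$
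and $\check p(x,v)=(2\pi)^{-n}\int e^{iv\eta}p(x,\eta)\,d\eta$. An operator $P$ belongs to $\Psi^m=\Psi_H^m(M,E)$ if its kernel $k_P$ is smooth off the diagonal and, in each chart, $P=\operatorname{Op}(p)+R$ with $p\in S^m$ and $R$ smoothing. Put $\Psi^{\mathbb Z}=\bigcup_{m\in\mathbb Z}\Psi^m$.

We use three basic facts from Beals–Greiner [BG]:

- The local description of $\Psi^m$ does not depend on the chart.
- The transpose of an operator of order $m$ is in the calculus and has order $m$.
- If $M$ is compact, then $\Psi^{m_1}\Psi^{m_2}\subset\Psi^{m_1+m_2}$.

We use no asymptotic formula for any of these operations.

A family $P(z)$ is *holomorphic* if its order, its kernel off the diagonal, and local data $p(z)$, $k_{R(z)}$ are holomorphic in the $C^\infty$ topology, with symbol estimates locally uniform in $z$. The homogeneous terms of $p(z)$ are then holomorphic too. This notion does not depend on the chart [P2, Ch. 4]. A map on operators is *analytic* if it is holomorphic along such families.

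### Statement

**Theorem** (Ponge [P1, §3]).

**(A)** *Let $P\in\Psi^m$ with $m\in\mathbb Z$. In any chart, near the diagonal,*
$$k_P(x,y)=\sum_{-Q<l\le m}a_l(x,v)-c_P(x)\log\|v\|+O(1),\qquad c_P(x)=\frac{J(x)}{(2\pi)^n}\int_{\|\eta\|=1}p_{-Q}\,\iota_Zd\eta,$$
*where $a_l$ is smooth for $v\ne0$ and homogeneous of degree $-l-Q$. The coefficient $c_P$ is a global $\operatorname{End}E$-valued density, natural under diffeomorphisms that preserve the hyperplane bundles. Also $c_{P^t}=c_P^t$ and $c_{P^*}=c_P^*$.*

**(B)** *The map $P\mapsto k_P(x,x)$, defined for $\operatorname{Re}m<-Q$, has a unique analytic extension $P\mapsto t_P$ to non-integer orders. This density is natural too. If $P(z)$ is holomorphic of order $m+z$ with $m\in\mathbb Z$, then $t_{P(z)}$ has at most a simple pole at $z=0$, with residue $-c_{P(0)}$.*

*Now let $M$ be compact, and put $\operatorname{Res}P=\int_M\operatorname{tr}c_P$ and $\operatorname{TR}P=\int_M\operatorname{tr}t_P$.*

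**(C)** *Let $A\in\Psi^{m_1}$ and $B\in\Psi^{m_2}$. Then $\operatorname{Res}[A,B]=0$ if $m_1+m_2\in\mathbb Z$, and $\operatorname{TR}[A,B]=0$ otherwise.*

**(D)** *If $M$ is connected, every trace on $\Psi^{\mathbb Z}$ is a multiple of the nonzero trace $\operatorname{Res}$. An element of $\Psi^{\mathbb Z}$ is a sum of commutators if and only if its residue vanishes.*

No continuity is assumed in (D). Integrating (B) shows that $\operatorname{TR}$ is the analytic continuation of the usual trace and that $\operatorname{res}_{z=0}\operatorname{TR}P(z)=-\operatorname{Res}P(0)$.

### Previous proofs

For classical operators these results are due to Wodzicki [W], Guillemin [G1, G2] and Kontsevich–Vishik [KV]. Connes and Moscovici [CM] constructed the residue for foliations from the logarithmic singularity. Epstein and Melrose [EM] computed the Hochschild homology of the symbol algebra in the contact case.

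Ponge's proof of the general theorem uses:

- the extension of homogeneous symbols to distributions, and the characterization of the calculus by kernels;
- asymptotic formulas for kernels under coordinate changes and transposition;
- the composition theorem for holomorphic families;
- a chain of commutator lemmas, and Guillemin's theorem on traceless smoothing operators.

Later work treats general filtered manifolds. Dave and Haller [DH] obtain a residue trace from complex powers of a Rockland operator. Couchet and Yuncken [CY] use the tangent groupoid, and give a direct proof of the trace property when $m_1+m_2\le-Q$. Mohsen [Mo] gives a groupoid description of both densities in all orders, and McDonald [Mc] proves Connes' trace theorem in this setting. I know of no proof of (D) for general Heisenberg manifolds other than Ponge's.

### What is new

The proof below uses none of the four items above, and no groupoids or complex powers. It rests on three steps.

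1. Both $c_P$ and $t_P$ can be read off from the kernel along any one transversal curve (Lemma 1).
2. The density of a product $AB$ equals that of the *pointwise* product of the left symbol of $A$ and the right symbol of $B$ (Proposition 2). This gives (C) directly, in all orders.
3. A symbol with zero residue is exactly a divergence, with no smoothing error (Lemma 3). So smoothing operators need no separate treatment in (D).

The proof also shows that commutators with first-order differential operators suffice in (D).

Several ingredients are borrowed. Point splitting comes from quantum field theory, and Dang and Wrochna [DW] recover the classical residue by scaling kernels towards the diagonal. The transversal direction is the analogue of the centre of the Heisenberg group, where evaluation of convolution kernels is a trace; this is used by Gorokhovsky and van Erp [GE]. Formula (2) is standard [T, DS]. The use of commutators with $x_k$ and $\partial_k$ and of de Rham arguments for uniqueness follows [FGLS, P1, P3, LN].

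## 2. The kernel near the diagonal: proof of (A) and (B)

### The expansion

Fix a smooth function $\theta$ with $\theta(t)=0$ for $t\le1$ and $\theta(t)=1$ for $t\ge2$. For a homogeneous term $p_l$ put
$$\tilde p_l=\theta(\|\eta\|)\,p_l,\qquad f_l=\|\eta\|\,\theta'(\|\eta\|)\,p_l,\qquad g_l=\check f_l .$$
Then $f_l$ is compactly supported in $\eta$, so $g_l$ is Schwartz in $v$. By homogeneity,
$$\tilde p_l(x,\eta)=\int_1^\infty t^l f_l(x,t^{-1}\cdot\eta)\,\frac{dt}t.\tag{2}$$
Put $\lambda=l+Q$, and write $v=\rho\cdot\omega$ with $\|\omega\|=1$ and $0<\rho<1$. The inverse Fourier transform of (2) is
$$\int_1^\infty t^\lambda g_l(x,t\cdot v)\,\frac{dt}t=\rho^{-\lambda}\int_\rho^\infty t^\lambda g_l(x,t\cdot\omega)\,\frac{dt}t.$$

The function $g_l(x,t\cdot\omega)-g_l(x,0)\mathbf 1_{t<1}$ and its derivatives in $(x,\omega)$ are $O(t)$ at $0$ and decrease rapidly at $\infty$. Suppose $\operatorname{Re}\lambda>-1$. Then its integral against $t^\lambda\,dt/t$ over $(0,\infty)$ is a smooth function $b_l(x,\omega)$, and the last display equals
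$$\rho^{-\lambda}b_l(x,\omega)+g_l(x,0)\,\frac{\rho^{-\lambda}-1}{\lambda}+O(\rho).\tag{3}$$
When $\lambda=0$ the fraction means $-\log\rho$.

Now let $P=\operatorname{Op}(p)+R$ have order $m$. Write $p=\sum'\tilde p_l+r$, where $\sum'$ runs over those $l=m,m-1,\dots$ with $\operatorname{Re}l>-Q-1$. The remainder $r$ is integrable in $\eta$, so $\check r$ is continuous. By (1) and (3), locally uniformly in $x$ as $v\to0$,
$$k_P(x,y)={\sum}'a_l(x,v)+\begin{cases}-c_P(x)\log\|v\|+O(1),&m\in\mathbb Z,\\ t_P(x)+o(1),&m\notin\mathbb Z.\end{cases}\tag{4}$$
Here $a_l$ is smooth for $v\neq0$ and homogeneous of degree $-l-Q$, and we define
$$c_P(x)=J(x)\,g_{-Q}(x,0),\qquad t_P(x)=k_R(x,x)+J(x)\Big(\check r(x,0)-{\sum}'\frac{g_l(x,0)}{l+Q}\Big).\tag{5}$$
In polar coordinates, since $\int\theta'=1$, this $c_P$ is the one stated in (A). The term $a_{-Q}$ is bounded. So (4) gives the expansion in (A).

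To treat both cases together, write $\gamma_P=c_P$ if $m\in\mathbb Z$ and $\gamma_P=t_P$ otherwise.

### Restriction to a curve

Say that a matrix-valued function $f(s)$ has *type $m$* if, as $s\downarrow0$, it is a finite linear combination of powers $s^\nu$ with $\nu\in\frac12(\mathbb Z-m)$, plus
$$-\tfrac12\gamma\log s+O(1)\quad(m\in\mathbb Z),\qquad\qquad \gamma+o(1)\quad(m\notin\mathbb Z).$$
Put $\langle\!\langle f\rangle\!\rangle=\gamma$. This is well defined: the exponents have distinct real parts, and none of them is $0$ when $m\notin\mathbb Z$. The type depends only on $m$ modulo $\mathbb Z$.

If $u_1,u_2$ are smooth at $s=0$, Taylor's formula gives
$$\langle\!\langle u_1fu_2\rangle\!\rangle=u_1(0)\,\langle\!\langle f\rangle\!\rangle\,u_2(0).\tag{6}$$
Indeed, multiplication by $s^k$ with $k\geq1$ preserves the set of allowed powers and turns the other terms into $o(1)$.

**Lemma 1.** *Let $x(s),y(s)$ be smooth curves with $x(0)=y(0)=x$ and $\dot x(0)-\dot y(0)\notin H_x$. Then $k_P(x(s),y(s))$ has type $m$, and*
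$$\langle\!\langle k_P(x(s),y(s))\rangle\!\rangle=\gamma_P(x).$$

*Proof.* Along the curve, $v(s)$ is smooth, $v(0)=0$ and $\dot v_0(0)\ne0$. Put $s=t^2$. Then $v(t^2)=t\cdot V(t)$, where
$$V(t)=\big(t^{-2}v_0(t^2),\ t^{-1}v'(t^2)\big)$$
is smooth and nonzero at $t=0$. Hence $a_l(x(t^2),v(t^2))$ is $t^{-l-Q}$ times a smooth function of $t$, and $\log\|v\|=\frac12\log s+O(1)$. Insert this in (4) and expand the smooth functions in powers of $t$. ∎

The condition on the curves does not involve the chart. A change of chart multiplies the kernel by the smooth transition matrices of $E$ at $x$ and $y$, and by the Jacobian at $y$. By (6), $\gamma_P$ therefore transforms as an $\operatorname{End}E$-valued density. It is natural, since a diffeomorphism preserving the hyperplane bundles carries charts to charts.

The condition is also symmetric in the two curves, so $c_{P^t}=c_P^t$. The kernel of $P^*$ is the conjugate of that of $P^t$, up to smooth factors coming from the metric and the density. So (6) gives $c_{P^*}=c_P^*$, and (A) is proved. Formula (6) also gives
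$$\gamma_{u_1Pu_2}=u_1\gamma_Pu_2\qquad\text{for }u_1,u_2\in C^\infty(M,\operatorname{End}E).\tag{7}$$

### Proof of (B)

If $\operatorname{Re}m<-Q$, the kernel is continuous, so $t_P=k_P(x,x)$ by Lemma 1.

In deriving (4) and (5) we used only that the retained terms have $\operatorname{Re}l>-Q-1$ and that the order of $r$ has real part $<-Q$. Both conditions are open. So along a holomorphic family we may locally use (5) with a fixed number of terms.

The functions $k_R(x,x)$, $\check r(x,0)$ and $g_l(x,0)$ are then holomorphic in $z$ with values in $C^\infty$. Hence $t_P$ is analytic. If the order is $m+z$ with $m\in\mathbb Z$, the only term that can be singular at $z=0$ is the one with $l=z-Q$. It equals $-Jg_l(x,0)/z$, and its residue is $-c_{P(0)}$.

For uniqueness, write $P=\sum\varphi_i\operatorname{Op}(p_i)\psi_i+R$, using a partition of unity $\varphi_i$ and cutoffs $\psi_i=1$ near $\operatorname{supp}\varphi_i$. Replace $p_i$ by $(1+\|\eta\|^4)^{z/4}p_i$. This gives a holomorphic family of order $m+z$ through $P$. The set $\{z:m+z\notin\mathbb Z\}$ is connected and meets $\{\operatorname{Re}(m+z)<-Q\}$. So the identity theorem determines $t_P$, and likewise $\operatorname{TR}P$. ∎

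## 3. The trace property: proof of (C)

From now on $M$ is compact. Near any point choose coordinates on a cube $U$ such that $\partial_0$ is transverse to $H$, and take the frame
$$X_0=\partial_0,\qquad X_j=\partial_j+h_j(x)\partial_0\quad(1\le j\le d).$$
After shrinking $U$, we may extend $h$ to a compactly supported smooth function on $\mathbb R^n$. We use only such charts. In them $J=1$ and $\sigma(x)\xi=(\xi_0,\xi'+h(x)\xi_0)$. By the chain rule,
$$\partial_{x_i}\big[p(x,\sigma(x)\xi)\big]=(D_ip)(x,\sigma(x)\xi),\qquad D_i=\partial_{x_i}+\sum_{j\ge1}(\partial_ih_j)\,\eta_0\partial_{\eta_j},\tag{8}$$
and $D_i$ maps $S^m$ to $S^{m+1}$.

Call $P\in\Psi^m$ *localized* if its kernel has compact support in some $U\times U$. Such an operator is exactly $\operatorname{Op}(p)$ on $\mathbb R^n$, with $p\in S^m$ compactly supported in $x$. To see this, let $P=\operatorname{Op}(p')+R$ on $U$, and choose $\chi\in C_c^\infty(U)$ with $\chi P=P$. Then $k_P-\chi\check p'$ is smooth and Schwartz in $v$, so its Fourier transform in $v$ can be added to $\chi p'$.

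Let $A\in\Psi^{m_1}$ and $B\in\Psi^{m_2}$ be localized in the same chart. Apply the last remark to $A$ and to $B^t$. We get $p\in S^{m_1}$ and $q\in S^{m_2}$, compactly supported in the first variable, such that
$$Au(x)=(2\pi)^{-n}\int e^{ix\xi}a(x,\xi)\hat u(\xi)\,d\xi,\qquad \widehat{Bu}(\xi)=\int e^{-iy\xi}b(y,\xi)u(y)\,dy,\tag{9}$$
where $a(x,\xi)=p(x,\sigma(x)\xi)$ and $b(y,\xi)=q(y,\sigma(y)\xi)$. Explicitly, $q(y,-\eta)^t$ is the symbol of $B^t$.

**Proposition 2.** *Let $C=\operatorname{Op}(pq)$, where $pq$ is the pointwise product. Then, in order $m=m_1+m_2$,*
$$\int\operatorname{tr}\gamma_{BA}=\int\operatorname{tr}\gamma_C\qquad\text{and}\qquad\gamma_{AB}=\gamma_C .$$

*Proof.* Let $e_0=(1,0,\dots,0)$. We use the curves $(x,x-se_0)$ with $0<s<1$. Along them $v=se_0$.

*The first identity.* By (9), the integral in $x$ of the ordinary symbol of $BA$ is
$$\int e^{-ix\xi}\,BA(e^{i\,\cdot\,\xi})(x)\,dx=\int b(y,\xi)a(y,\xi)\,dy .$$
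The corresponding integral for $C$ is $\int ab\,dy$, which has the same matrix trace. Taking inverse Fourier transforms in $\xi$ and evaluating at $se_0$ gives
$$\int\operatorname{tr}k_{BA}(x,x-se_0)\,dx=\int\operatorname{tr}k_C(x,x-se_0)\,dx .$$
Apply $\langle\!\langle\cdot\rangle\!\rangle$ to both sides. It commutes with the integrals because (4) is uniform in $x$.

*The second identity.* By (9),
$$k_{AB}(x,x-se_0)=(2\pi)^{-n}\int e^{is\xi_0}\,a(x,\xi)\,b(x-se_0,\xi)\,d\xi .$$
This is an ordinary oscillatory integral, since each $\xi$-derivative of the amplitude gains at least $|\xi|^{-1/2}$. Expand $b(x-se_0,\xi)$ in $s$ to order $L$, with the integral remainder. Put $C_k=\operatorname{Op}(p\,D_0^kq)$, which has order $m+k$. By (8),
$$k_{AB}(x,x-se_0)=\sum_{k<L}\frac{(-s)^k}{k!}\,k_{C_k}(x,x-se_0)+O\Big(s^L\sup_y|I_y|\Big).\tag{10}$$
Here $y$ runs over the segment from $x$ to $x-se_0$ and, after the substitution $\eta=\sigma(x)\xi$,
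$$I_y=\int e^{is\eta_0}F(\eta)\,d\eta,\qquad F(\eta)=p(x,\eta)\,(D_0^Lq)(y,\eta_0,\eta'+\delta\eta_0),$$
with $\delta=h(y)-h(x)=O(s)$.

By Lemma 1 and (6), the term $k=0$ in (10) contributes $\gamma_C(x)$ to $\langle\!\langle\cdot\rangle\!\rangle$, and the terms $k\ge1$ contribute nothing. It remains to show that the remainder tends to $0$ when $L$ is large.

*The remainder.* Put $\langle\eta\rangle=1+|\eta|$. Say that $f(x,\eta)$ has *size* $\mu$ if
$$|\partial_x^\alpha\partial_\eta^\beta f|\lesssim\langle\eta\rangle^{\mu-[\beta]/2}\qquad\text{for all }\alpha,\beta.$$
Since $\langle\eta\rangle^{1/2}\lesssim1+\|\eta\|\lesssim\langle\eta\rangle$, the symbols $p$ and $q$ have sizes $\mu_1$ and $\mu_2$, where $\mu_i=\max(\operatorname{Re}m_i,0)$. For $j\geq1$ the operator $\eta_0\partial_{\eta_j}$ raises size by $\frac12$. Hence $D_0^Lq$ has size $\mu_2+L/2$.

On the second factor of $F$, differentiation in $\eta_0$ acts as $\partial_{\eta_0}+\sum_j\delta_j\partial_{\eta_j}$. Also $\langle(\eta_0,\eta'+\delta\eta_0)\rangle$ is comparable to $\langle\eta\rangle$. Therefore, uniformly in $s$ and $y$,
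$$|\partial_{\eta_0}^NF|\lesssim\langle\eta\rangle^{\kappa}\big(\langle\eta\rangle^{-1}+s\langle\eta\rangle^{-1/2}\big)^N,\qquad\kappa=\mu_1+\mu_2+L/2 .$$

Choose $\chi\in C_c^\infty(\mathbb R^n)$ equal to $1$ on the unit ball. The part $\chi(s\eta)F$ contributes $O(s^{-\kappa-n})$ to $I_y$, by the case $N=0$.

The other part is supported in $s|\eta|\ge1$. There the bracket above is at most $2s(s|\eta|)^{-1/2}$. Each derivative of $\chi(s\eta)$ obeys the same bound up to a constant. Integrate by parts $N>2(\kappa+n)$ times in $\eta_0$, at a cost of $s^{-1}$ each time. This bounds the contribution by a constant times
$$\int_{s|\eta|\ge1}|\eta|^{\kappa}(s|\eta|)^{-N/2}\,d\eta=O(s^{-\kappa-n}).$$

So the remainder in (10) is $O(s^{L/2-\mu_1-\mu_2-n})$. It tends to $0$ once $L>2(\mu_1+\mu_2+n)$. ∎

**Proof of (C).** Put $T(P)=\int\operatorname{tr}\gamma_P$ on $\Psi^{m_1+m_2}$. We must show that $T(AB)=T(BA)$. By a partition of unity, $A$ is a finite sum of localized operators and a smoothing operator.

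If $A$ is smoothing, so are $AB$ and $BA$. Their residues vanish. Their usual traces agree, both being the pairing of the distribution $k_B(y,x)$ with the smooth kernel $k_A(x,y)$.

If $A$ is localized in $U$, choose $\chi\in C_c^\infty(U)$ with $\chi A=A=A\chi$. By (7), replacing $B$ by $\chi B\chi$ changes neither $T(AB)$ nor $T(BA)$. Now apply Proposition 2. ∎

## 4. Uniqueness: proof of (D)

We need the Poincaré lemma with compact supports:

> $(*)$ A smooth compactly supported function $f$ on an open cube with $\int f=0$ is a sum $\sum\partial_ku_k$, with $u_k$ smooth and compactly supported in the cube. The $u_k$ depend smoothly on any parameters.

For completeness, let $\Pi_k$ integrate out the $k$-th variable and then multiply by a fixed bump function of that variable with integral $1$. Then $f=\sum_k(1-\Pi_k)\Pi_0\cdots\Pi_{k-1}f$. Take for $u_k$ the primitive of the $k$-th term in the $k$-th variable.

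**Lemma 3.** *Let $p\in S^m$ with $m\in\mathbb Z$, and suppose $\int_{\|\eta\|=1}p_{-Q}\,\iota_Zd\eta=0$ for all $x$. Then $p=\sum_k\partial_{\eta_k}q_k$ for some symbols $q_k$ of integer order.*

*Proof.* We omit the parameter $x$. The hypothesis says that $\int f_{-Q}\,d\eta=0$. By $(*)$ we have $f_{-Q}=\sum\partial_ku_k$, and then (2) gives
$$\tilde p_{-Q}=\sum_k\partial_{\eta_k}\int_1^\infty t^{w_k-Q}u_k(t^{-1}\cdot\eta)\,\frac{dt}t .$$
These integrals converge with all derivatives, because $w_k\le2<Q$. For large $\eta$ they equal the integrals over $(0,\infty)$, which are homogeneous of degree $w_k-Q$. So they are symbols. Subtracting $\tilde p_{-Q}$, we may assume that $p_{-Q}=0$.

Now use the radial homotopy. The smooth function
$$q(\eta)=\int_0^1t^Qp(t\cdot\eta)\,\frac{dt}t$$
satisfies
$$\sum_k\partial_{\eta_k}(w_k\eta_kq)=(Q+Z)q=\int_0^1\frac d{dt}\big(t^Qp(t\cdot\eta)\big)\,dt=p.$$

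It remains to check that $q$ is a symbol. Fix an integer $N>Q$ and write $p=\sum_{l>-N,\ l\ne-Q}\tilde p_l+r$ with $r\in S^{-N}$. For $\|\eta\|\ge2$, the contribution of $\tilde p_l$ to $q$ is
$$p_l\,\|\eta\|^{-l-Q}\int_0^{\|\eta\|}t^{l+Q}\theta(t)\,\frac{dt}t=\frac{p_l}{l+Q}+\mathrm{const}\cdot p_l\,\|\eta\|^{-l-Q}.$$
The last term is homogeneous of degree $-Q$. The contribution of $r$ is
$$\int_0^\infty t^Qr(t\cdot\eta)\,\frac{dt}t-\int_1^\infty t^Qr(t\cdot\eta)\,\frac{dt}t .$$
The first integral is smooth for $\eta\neq0$ and homogeneous of degree $-Q$. The second satisfies the symbol estimates of order $-N$, by differentiation under the integral sign.

Thus, up to an error of order $-N$, the function $q$ is $\sum p_l/(l+Q)$ plus one homogeneous term of degree $-Q$. That term is independent of $N$, since a nonzero homogeneous function of degree $-Q$ is not $O(\|\eta\|^{-Q-1})$. Hence $q\in S^{\max(m,-Q)}$. ∎

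Divergences correspond to commutators with functions. Indeed, the kernel of $\operatorname{Op}(\partial_{\eta_k}q)$ is $-iv_k\check q$, and $v_k$ is a combination of the differences $x_j-y_j$ with coefficients smooth in $x$. Therefore
$$\operatorname{Op}(\partial_{\eta_k}q)=\sum_j[x_j,P_j],\tag{11}$$
where each $P_j$ is a smooth function times $\operatorname{Op}(q)$.

**Lemma 4.** *If $P\in\Psi^{\mathbb Z}$ and $c_P=0$, then $P$ is a finite sum of commutators $[f,P']$ with $f\in C^\infty(M)$ and $P'\in\Psi^{\mathbb Z}$.*

*Proof.* Choose finitely many smooth functions $\chi_i$, supported in charts, with $\sum\chi_i^2=1$. Then
$$P=\sum_i\chi_iP\chi_i+\sum_i[\chi_i,\chi_iP],$$
and $c_{\chi_iP\chi_i}=0$ by (7). So we may assume that $P=\operatorname{Op}(p)$ is localized in $U$.

By Lemma 3 and (11), $P=\sum[x_j,P_j]$ on $U$. Choose $\chi,\chi'\in C_c^\infty(U)$ with $\chi P\chi=P$ and $\chi'\chi=\chi$. Then $P=\sum[\chi'x_j,\chi P_j\chi]$ on $M$. ∎

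**Proof of (D).** Every smooth $\operatorname{End}E$-valued density $\omega$ with compact support in a chart $U$ is $c_P$ for some localized $P\in\Psi^{\mathbb Z}$. Indeed, take a suitable constant multiple of
$$\operatorname{Op}\big(\omega(x)(1+\|\eta\|^4)^{-Q/4}\big)\chi,$$
where $\chi\in C_c^\infty(U)$ equals $1$ on $\operatorname{supp}\omega$. By a partition of unity, $P\mapsto c_P$ is onto. In particular $\operatorname{Res}\ne0$.

Let $\mathcal C$ be the span of the commutators $[D,P]$, where $P\in\Psi^{\mathbb Z}$ and $D$ is a differential operator on $E$ of ordinary order at most $1$. Let $\tau$ be any linear functional on $\Psi^{\mathbb Z}$ that vanishes on $\mathcal C$, for example a trace. By Lemma 4, $\tau(P)=\ell(c_P)$ for a linear functional $\ell$ on $\operatorname{End}E$-valued densities.

Let $P=\operatorname{Op}(p)$ be localized in $U$, and let $u$ be a constant matrix. Then $[u,P]$ and $[\partial_i,P]$ lie in $\mathcal C$, since $u$ and $\partial_i$ can be cut off without changing these commutators. Moreover,
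$$c_{[u,P]}=[u,c_P],\qquad c_{[\partial_i,P]}=\partial_ic_P .$$
The first formula is (7). For the second, (8) gives $[\partial_i,P]=\operatorname{Op}(D_ip)$. The difference $D_ip-\partial_{x_i}p$ is a divergence in $\eta$, so it contributes nothing, by (11) and (7). Hence $\ell$ vanishes on $[u,\omega]$ and on $\partial_i\omega$ for every $\omega$ compactly supported in $U$.

Fix a scalar $\varphi\in C_c^\infty(U)$ with integral $1$. By $(*)$, applied to each matrix entry, $\ell(\omega)=\ell(\varphi\int\omega)$. The functional $u\mapsto\ell(\varphi u)$ is a trace on matrices, so it is a multiple of $\operatorname{tr}$. Thus, for some constant $\lambda_U$,
$$\ell(\omega)=\lambda_U\int\operatorname{tr}\omega\qquad\text{for all }\omega\text{ compactly supported in }U .$$
The constants of overlapping charts agree. Since $M$ is connected, they all equal one constant $\lambda$. A partition of unity now gives $\tau=\lambda\operatorname{Res}$.

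So every linear functional that vanishes on $\mathcal C$ also vanishes on $\ker\operatorname{Res}$. Together with (C), this gives
$$\ker\operatorname{Res}\subset\mathcal C\subset[\Psi^{\mathbb Z},\Psi^{\mathbb Z}]\subset\ker\operatorname{Res}.$$
The three spaces are therefore equal. ∎
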